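\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A short proof of the good-cover theorem]{Neural codes, star-shaped sets, and \\ a short proof of the good-cover theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When is a family of subsets of $\{1,\dots,n\}$ the list of regions cut out by a good cover in Euclidean space? Motivated by the study of place cells, Chen, Frick, and Shiu proved that such a family, called a neural code, comes from a good cover exactly when it has no local obstruction. We give a proof of about one page. A single formula realizes every code by unions of open convex cones, in such a way that the intersection indexed by any nonempty codeword is star-shaped. The remaining intersections are handled by induction, and the nerve theorem is the only result quoted. The same induction shows that every code without local obstructions comes from a closed good cover, which answers a question of Chen, Frick, and Shiu.
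\end{abstract}

\maketitle

\section{Introduction}

Which patterns of overlap can be produced by open sets all of whose nonempty intersections are contractible? For instance, take the intervals $U_1=(0,5)$, $U_2=(0,2)$, and $U_3=(3,5)$. Recording, for each real number, which intervals contain it, we obtain the \emph{neural code}
\[
\{12,\ 13,\ 1,\ \emptyset\}.
\]
If the codeword $1$ is deleted, then no such realization exists, since $U_1$ would be the union of the disjoint nonempty open sets $U_2$ and $U_3$.

Questions of this kind come from neuroscience. A place cell is a neuron that is active while an animal is in a particular region~\cite{OD}, and these regions are commonly modeled by convex open sets~\cite{ring}. Giusti and Itskov~\cite{GI} generalized the failure in our example to the notion of a \emph{local obstruction}, which rules out realizations by convex open sets and indeed by any good cover. Codes free of such obstructions are called \emph{locally good}. They need not be convex~\cite{LSW}, but Chen, Frick, and Shiu~\cite[Theorem~3.13]{CFS} proved the following equivalence, which is also stated in Chen's earlier report~\cite{Chen}:
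\begin{center}
$\cC$ is locally good $\quad\Leftrightarrow\quad$ $\cC$ is a good-cover code.
\end{center}
This theorem has since been applied, for example to oriented matroids~\cite{KLR}, but we know of no later proof.

The substance lies in the forward implication. The proof in~\cite{CFS} first realizes the code by unions of relatively open faces of a simplex. The intersections are compared with links from which some open faces have been deleted, and an appendix shows that these deletions preserve contractibility. Finally, the sets are made open by means of a hyperplane arrangement, after which both the code and the homotopy types must be checked again.

Here we give a proof that needs none of these steps (Theorem~\ref{thm:main}). It rests on two observations. First, \emph{every} code has an explicit open realization in which $U_\sigma=\bigcap_{i\in\sigma}U_i$ is star-shaped whenever $\sigma$ is a nonempty codeword (Proposition~\ref{prop:star}). Second, the other intersections require no geometric analysis. If $\sigma$ is not a codeword, then $U_\sigma$ is covered by deeper intersections, and by induction these form a good cover. So the nerve argument that gave rise to local obstructions also proves the converse.

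Several ingredients come from earlier work. The nerve argument (Lemma~\ref{lem:link}) is that of~\cite{GI} and~\cite[\S3.3]{what}. As in~\cite{CFS}, we assign one piece to each codeword, and we treat codewords and non-codewords separately. Our pieces are conical extensions of the open vertex stars in a barycentric subdivision, which serve as an auxiliary cover in~\cite[Appendix~A]{CFS}. What we add is to build the sets $U_i$ directly from these overlapping pieces, and to run the induction on the realization itself. No result of these papers is assumed in our proofs.

Along the way we recover the description of locally good codes due to Curto \emph{et al.}~\cite[Theorem~1.3]{what}, and the embedding dimension $n-1$ obtained in~\cite{CFS} (Corollary~\ref{cor:dim}). We also answer~\cite[Question~3.12]{CFS}, by showing that locally good codes have closed good covers (Theorem~\ref{thm:closed}).

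Section~\ref{sec:background} fixes the definitions. The proof occupies Section~\ref{sec:open}, closed covers are treated in Section~\ref{sec:closed}, and Section~\ref{sec:discussion} contains concluding remarks.

\section{Background}\label{sec:background}

Throughout, $[n]=\{1,\dots,n\}$, and a set such as $\{1,3\}$ is abbreviated to $13$. The indicator vector of $\sigma\subseteq[n]$ is denoted by $\one_\sigma\in\R^n$.

\subsection{Codes, good covers, and nerves}

Given sets $U_1,\dots,U_n\subseteq\R^d$, write
\[
c(x):=\{i\in[n]\mid x\in U_i\}
\qquad\text{and}\qquad
U_\sigma:=\bigcap_{i\in\sigma}U_i\quad(\emptyset\ne\sigma\subseteq[n]).
\]

\begin{defn}
A \textbf{code} on $n$ neurons is a family $\cC$ of subsets of $[n]$, called \textbf{codewords}. The sets $U_1,\dots,U_n$ \textbf{realize} $\cC$ in a \textbf{stimulus space} $X$, where $\bigcup_iU_i\subseteq X\subseteq\R^d$, if $\cC=\{c(x)\mid x\in X\}$. They form a \textbf{good cover} if they are open in $\R^d$ and each $U_\sigma$ is empty or contractible. A \textbf{good-cover code} is a code realized by a good cover.
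\end{defn}

The subsets of codewords are the faces of a simplicial complex $\Delta(\cC)$. In any realization of $\cC$, and for any nonempty $\sigma$,
\begin{equation}\label{eq:face}
U_\sigma\ne\emptyset\quad\Longleftrightarrow\quad\sigma\in\Delta(\cC).
\end{equation}
For a simplicial complex $\Delta$, the \textbf{restriction} $\Delta|_\rho$ consists of the faces contained in $\rho$, and the \textbf{link} of a face $\sigma$ is
\[
\Lk_\sigma(\Delta):=\{\eta\mid\eta\cap\sigma=\emptyset,\ \eta\cup\sigma\in\Delta\}.
\]
The \textbf{nerve} of a finite family $(A_i)_{i\in\tau}$ is the simplicial complex whose nonempty faces are the nonempty sets $\eta\subseteq\tau$ with $\bigcap_{i\in\eta}A_i\ne\emptyset$.

\begin{prop}[{Nerve theorem~\cite[Corollary~4G.3]{Hatcher}}]\label{prop:nerve}
Let $(A_i)_{i\in\tau}$ be a finite family of open subsets of $\R^d$ such that $\bigcap_{i\in\eta}A_i$ is empty or contractible for every nonempty $\eta\subseteq\tau$. Then $\bigcup_{i\in\tau}A_i$ is homotopy equivalent to the nerve of the family.
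\end{prop}

\subsection{Local obstructions}

\begin{defn}\label{def:obstruction}
A \textbf{covering pair} $(\sigma,\tau)$ of a code $\cC$ consists of a nonempty face $\sigma\in\Delta(\cC)$ and a set $\tau\subseteq[n]\setminus\sigma$ that meets every codeword containing $\sigma$. It is a \textbf{local obstruction} if $\Lk_\sigma(\Delta(\cC)|_{\sigma\cup\tau})$ is not contractible. When no covering pair is a local obstruction, $\cC$ is \textbf{locally good}.
\end{defn}

\begin{rem}
In any realization, the condition on $\tau$ says that $U_\sigma\subseteq\bigcup_{i\in\tau}U_i$. So this is~\cite[Definition~2.14]{CFS}, with the standing conventions of~\cite[\S3]{what} written out. In~\cite{what} one also discards the indices $i\in\tau$ with $U_\sigma\cap U_i=\emptyset$, which affects neither the containment nor the link.
\end{rem}

\section{Locally good codes have good covers by cones}\label{sec:open}

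We first construct a realization of an arbitrary code (Proposition~\ref{prop:star}), and then show that it is a good cover whenever the code is locally good (Theorem~\ref{thm:main}).

\subsection{Cone realizations}

To a set $\alpha$ of neurons we assign the points whose coordinates in $\alpha$ are positive and exceed all the other coordinates. It is convenient to give every $x\in\R^n$ a dummy coordinate $x_0:=0$.

\begin{defn}\label{def:cone}
For nonempty $\alpha\subseteq[n]$, let
\[
B_\alpha:=\bigl\{x\in\R^n \bigm| x_i>x_j\ \text{ for all } i\in\alpha \text{ and } j\in\{0,1,\dots,n\}\setminus\alpha\bigr\}.
\]
The \textbf{cone realization} of a code $\cC$ on $n$ neurons consists of the open sets
\[
U_i:=\bigcup_{i\in\alpha\in\cC}B_\alpha\qquad(i\in[n]).
\]
Its stimulus space is $\R^n$ if $\emptyset\in\cC$, and $\bigcup_iU_i$ otherwise.
\end{defn}

\begin{prop}\label{prop:star}
The cone realization of any code $\cC$ realizes $\cC$. For every nonempty $\sigma\in\cC$, the set $U_\sigma$ is star-shaped with center $\one_\sigma$, and hence is contractible.
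\end{prop}

We illustrate the statement before proving it.

\begin{exa}\label{ex:cone}
For the code $\{12,13,1,\emptyset\}$ of the Introduction,
\[
U_1=B_{12}\cup B_1\cup B_{13},\qquad U_2=B_{12},\qquad U_3=B_{13}.
\]
The cones $B_{12}$ and $B_{13}$ lie on opposite sides of the plane $x_2=x_3$. Both have $(1,0,0)$ on their boundary, and $B_1$ contains this point, so $U_1$ is star-shaped. If the codeword $1$ is deleted, then $U_1$ falls into two components, as it must.
\end{exa}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
If $B_\alpha$ and $B_\beta$ share a point $x$, then $\alpha\subseteq\beta$ or $\beta\subseteq\alpha$, because indices $i\in\alpha\setminus\beta$ and $j\in\beta\setminus\alpha$ would give $x_i>x_j>x_i$. So, for any $x$, the nonempty codewords $\alpha$ with $x\in B_\alpha$ form a chain. By definition, $c(x)$ is the union of this chain, which is its largest member unless the chain is empty. Thus
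\begin{equation}\label{eq:top}
c(x)\ne\emptyset\quad\Longrightarrow\quad c(x)\in\cC\ \text{ and }\ x\in B_{c(x)}.
\end{equation}
Next, $\one_\sigma$ lies in $B_\alpha$ exactly when its coordinates are $1$ on $\alpha$ and $0$ off $\alpha$, that is, when $\sigma=\alpha$. Hence $c(\one_\sigma)=\sigma$ for every $\sigma\in\cC$, the empty set included. Together with~\eqref{eq:top} and the choice of stimulus space, this shows that the sets $U_i$ realize $\cC$.

Now let $\emptyset\ne\sigma\in\cC$ and $x\in U_\sigma$, and put $\alpha:=c(x)\supseteq\sigma$. By~\eqref{eq:top}, we have $x\in B_\alpha\subseteq U_\sigma$. The vector $\one_\sigma$ is nonnegative and vanishes off $\alpha$, so it satisfies the inequalities defining $B_\alpha$ with $\ge$ in place of $>$. Therefore $(1-t)x+t\one_\sigma\in B_\alpha\subseteq U_\sigma$ for $0\le t<1$. The endpoint $\one_\sigma$ also lies in $U_\sigma$, since $c(\one_\sigma)=\sigma$.
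\end{proof}

\subsection{The good-cover theorem}

The next lemma is the argument of Giusti and Itskov. The point of restating it is that it assumes nothing about the topology of $U_\sigma$ itself.

\begin{lem}\label{lem:link}
Let open sets $U_1,\dots,U_n$ realize $\cC$, and let $(\sigma,\tau)$ be a covering pair. If $U_\rho$ is contractible for every face $\rho\supsetneq\sigma$ of $\Delta(\cC)$, then
\[
U_\sigma\simeq\Lk_\sigma(\Delta(\cC)|_{\sigma\cup\tau}).
\]
\end{lem}

\begin{proof}
The open sets $A_i:=U_\sigma\cap U_i$, for $i\in\tau$, have union $U_\sigma$. For nonempty $\eta\subseteq\tau$, we have $\bigcap_{i\in\eta}A_i=U_{\sigma\cup\eta}$. By~\eqref{eq:face}, this set is nonempty exactly when $\sigma\cup\eta\in\Delta(\cC)$, and then it is contractible by hypothesis. So the nerve of $(A_i)_{i\in\tau}$ is the stated link, and Proposition~\ref{prop:nerve} applies.
\end{proof}

\begin{thm}\label{thm:main}
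For any code $\cC$, the following are equivalent:
\begin{enumerate}
\item $\cC$ is a good-cover code;
\item $\cC$ is locally good;
\item $\Lk_\sigma(\Delta(\cC))$ is contractible for every nonempty $\sigma\in\Delta(\cC)\setminus\cC$.
\end{enumerate}
When these conditions hold, the cone realization of $\cC$ is a good cover.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Take a good cover realizing $\cC$. By Lemma~\ref{lem:link}, the link associated with any covering pair $(\sigma,\tau)$ is homotopy equivalent to $U_\sigma$, which is contractible.

$(2)\Rightarrow(3)$. If a nonempty face $\sigma$ is not a codeword, then every codeword containing $\sigma$ meets $[n]\setminus\sigma$. So $(\sigma,[n]\setminus\sigma)$ is a covering pair, and the associated link is $\Lk_\sigma(\Delta(\cC))$.

$(3)\Rightarrow(1)$. Take the cone realization. By~\eqref{eq:face}, it suffices to show that $U_\sigma$ is contractible for every nonempty face $\sigma$. By downward induction on $|\sigma|$, we may assume this for all faces that properly contain $\sigma$. If $\sigma\in\cC$, as is the case for every maximal face, then $U_\sigma$ is contractible by Proposition~\ref{prop:star}. If $\sigma\notin\cC$, then Lemma~\ref{lem:link}, applied to $(\sigma,[n]\setminus\sigma)$, gives $U_\sigma\simeq\Lk_\sigma(\Delta(\cC))$, which is contractible by~(3).
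\end{proof}

Because our sets are cones, one dimension can be saved. The resulting bound is the one found in~\cite{CFS}, where it is shown to be sharp~\cite[Proposition~3.14]{CFS}.

\begin{cor}\label{cor:dim}
Every locally good code on $n\ge2$ neurons is realized by a good cover in $\R^{n-1}$.
\end{cor}

\begin{proof}
Let $S\subseteq\R^n$ be the unit sphere. The sets $U_i$ of the cone realization avoid the origin and are invariant under positive scaling. Hence the sets $U_i\cap S$ produce the same nonempty codewords, and $U_\sigma\cap S\simeq U_\sigma$ for all nonempty $\sigma$. The points $-\one_{\{1\}}$ and $-\one_{\{2\}}$ of $S$ lie in no $U_i$. Stereographic projection from the first carries the sets $U_i\cap S$ to a good cover in $\R^{n-1}$. Take the stimulus space to be $\R^{n-1}$ if $\emptyset\in\cC$, so that the image of the second point gives the empty codeword, and to be the union of the cover otherwise.
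\end{proof}

\section{Locally good codes have closed good covers}\label{sec:closed}

A \textbf{closed good cover} is defined like a good cover, with closed sets in place of open ones. Chen, Frick, and Shiu asked whether every locally good code is realized by one~\cite[Question~3.12]{CFS}. To apply the induction above, we need only a closed counterpart of Proposition~\ref{prop:star} and the following form of the nerve theorem.

\begin{prop}[{\cite[Theorem~10.6]{Bjorner}}]\label{prop:nerve-closed}
Let $(A_i)_{i\in\tau}$ be a finite family of subcomplexes of a finite simplicial complex such that $\bigcap_{i\in\eta}A_i$ is empty or contractible for every nonempty $\eta\subseteq\tau$. Then $\bigcup_{i\in\tau}A_i$ is homotopy equivalent to the nerve of the family.
\end{prop}

\begin{thm}\label{thm:closed}
Every locally good code is realized by a closed good cover consisting of compact polyhedra.
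\end{thm}

\begin{proof}
We use the order complex of $\cC\setminus\{\emptyset\}$, placed in the standard triangulation of the cube. That is, let $K$ consist of the sets $\conv\{\one_{\alpha_1},\dots,\one_{\alpha_m}\}$, where $\alpha_1\subsetneq\dots\subsetneq\alpha_m$ are nonempty codewords. A point
\begin{equation}\label{eq:chain}
x=\lambda_1\one_{\alpha_1}+\dots+\lambda_m\one_{\alpha_m},\qquad\lambda_k>0,\quad\lambda_1+\dots+\lambda_m=1,
\end{equation}
determines its chain and its coefficients: the distinct positive coordinates of $x$ are the numbers $t_k=\lambda_k+\dots+\lambda_m$, and $\alpha_k=\{i\mid x_i\ge t_k\}$. So $K$ is a geometric simplicial complex.

Let $U_i$ now be the subcomplex of $K$ induced by the vertices $\one_\alpha$ with $i\in\alpha$, and choose the stimulus space as in Definition~\ref{def:cone}. The point~\eqref{eq:chain} lies in $U_i$ exactly when $i\in\alpha_1$, so $c(x)=\alpha_1\in\cC$. In particular, $c(\one_\sigma)=\sigma$ for each nonempty codeword $\sigma$, while the origin lies in no $U_i$. Thus the sets $U_i$ realize $\cC$.

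For nonempty $\sigma$, the simplices of $U_\sigma$ correspond to the chains of codewords containing $\sigma$. If $\sigma\in\cC$, then $\sigma$ can be adjoined to each such chain, so $U_\sigma$ is star-shaped with center $\one_\sigma$. This is the conclusion of Proposition~\ref{prop:star}. The proofs of Lemma~\ref{lem:link} and of $(2)\Rightarrow(3)\Rightarrow(1)$ in Theorem~\ref{thm:main} now apply to these sets, with Proposition~\ref{prop:nerve-closed} in place of Proposition~\ref{prop:nerve}, and show that every nonempty $U_\sigma$ is contractible.
\end{proof}

\begin{exa}
The code $\{1,12,13\}$ is used in~\cite{CFS} to show that passing to closures in the open realization given there can create a new codeword. For this code, the complex $K$ is a path with two edges. The set $U_1$ is the whole path, and $U_2$ and $U_3$ are its two endpoints.
\end{exa}

\section{Discussion}\label{sec:discussion}

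The proof divides the problem into two independent parts. For a nonempty codeword $\sigma$, the set $U_\sigma$ can always be made contractible, and this can be done for all codewords at once. For any other nonempty face $\sigma$, there is no freedom: once the deeper intersections are contractible, $U_\sigma$ has the homotopy type of the link of $\sigma$. This explains why local obstructions are the only obstructions to a good cover.

By Theorems~\ref{thm:main} and~\ref{thm:closed}, every code with an open good cover also has a closed one. Convex realizations behave differently. Neither of open and closed convexity implies the other~\cite{CGIK}, and a recent preprint of Liu exhibits a locally good code on five neurons that has neither property~\cite{Liu}. Our constructions do not address which locally good codes are convex.

\begin{thebibliography}{99}

\bibitem{Bjorner}
A.~Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Vol.~2, Elsevier, 1995, 1819--1872.

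\bibitem{Chen}
A.~Chen, \emph{Neural codes, undecidability, and a new class of local obstructions}, REU report, Texas A\&M University, 2016.

\bibitem{CFS}
A.~Chen, F.~Frick, and A.~Shiu, \emph{Neural codes, decidability, and a new local obstruction to convexity}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 44--66. Numbering follows arXiv:1803.11516.

\bibitem{CGIK}
J.~Cruz, C.~Giusti, V.~Itskov, and B.~Kronholm, \emph{On open and closed convex codes}, Discrete Comput. Geom. \textbf{61} (2019), 247--270.

\bibitem{what}
C.~Curto, E.~Gross, J.~Jeffries, K.~Morrison, M.~Omar, Z.~Rosen, A.~Shiu, and N.~Youngs, \emph{What makes a neural code convex?}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 222--238. Numbering follows arXiv:1508.00150.

\bibitem{ring}
C.~Curto, V.~Itskov, A.~Veliz-Cuba, and N.~Youngs, \emph{The neural ring: an algebraic tool for analyzing the intrinsic structure of neural codes}, Bull. Math. Biol. \textbf{75} (2013), 1571--1611.

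\bibitem{GI}
C.~Giusti and V.~Itskov, \emph{A no-go theorem for one-layer feedforward networks}, Neural Comput. \textbf{26} (2014), 2527--2540.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KLR}
A.~Kunin, C.~Lienkaemper, and Z.~Rosen, \emph{Oriented matroids and combinatorial neural codes}, arXiv:2002.03542.

\bibitem{LSW}
C.~Lienkaemper, A.~Shiu, and Z.~Woodstock, \emph{Obstructions to convexity in neural codes}, Adv. in Appl. Math. \textbf{85} (2017), 31--59.

\bibitem{Liu}
W.~Liu, \emph{Sharp threshold for non-monotonicity of closed convexity and locally good non-convex neural codes}, arXiv:2612.03391.

\bibitem{OD}
J.~O'Keefe and J.~Dostrovsky, \emph{The hippocampus as a spatial map. Preliminary evidence from unit activity in the freely-moving rat}, Brain Res. \textbf{34} (1971), 171--175.

\end{thebibliography}

\end{document}
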